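\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dex}{dex}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Pic}{Pic}

\title{Hyper-K\"ahler fourfolds in Grassmannians: a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

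\begin{abstract}
Benedetti proved that the Beauville--Donagi and Debarre--Voisin fourfolds are the only hyper-K\"ahler fourfolds cut out by homogeneous, completely reducible bundles on ordinary, symplectic or orthogonal Grassmannians. We give a short proof, with no classification of fourfolds with trivial canonical bundle and no computer calculation. It rests on the fact that a hyper-K\"ahler fourfold has odd holomorphic Euler characteristic. The argument extends to the exceptional groups and to all dimensions divisible by four.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two well-known families of hyper-K\"ahler fourfolds are defined by a homogeneous vector bundle on a complex Grassmannian. Write $\cU$ for the tautological subbundle. The family $X_1$, found by Beauville and Donagi (\cite{BD}), consists of the zero loci of general sections of $S^3\cU^*$ on $Gr(2,6)$, that is, of the varieties of lines on cubic fourfolds. The family $X_2$, found by Debarre and Voisin (\cite{DV}), is obtained in the same way from $\Lambda^3\cU^*$ on $Gr(6,10)$. Our purpose is to give a simple proof of the following theorem of Benedetti (\cite[Theorem 1.1]{Ben}).

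\begin{theorem}
\label{main}
Let $X$ be an ordinary, symplectic or orthogonal Grassmannian, and let $\cF$ be a homogeneous, completely reducible, globally generated vector bundle on $X$. If the zero locus $Y$ of a general section of $\cF$ is a hyper-K\"ahler fourfold, then $Y$ is of type $X_1$ or $X_2$.
\end{theorem}

The proof in \cite{Ben} adapts K\"uchle's method (\cite{Kuc}) to list all the pairs $(X,\cF)$ which give a fourfold with trivial canonical bundle. The list has more than a hundred entries, and $\chi(\cO_Y)$ is then calculated by computer to see when it equals $3$. Inoue, Ito and Miura (\cite{IIM}) showed how to draw up such lists in each dimension for ordinary Grassmannians. Lee and Park (\cite{LP}) extended the theorem to the exceptional groups, again by a classification followed by a calculation in each case; see also \cite{BenT}. These lists have other uses, for instance in the study of Fano fourfolds (\cite{Fra}), and we do not recover them.

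Instead we use, from the start, that $3$ is odd. Let $X=G/P$, and let $\tau$ be the longest element of the Weyl group of a Levi factor of $P$. The Koszul complex expresses $\chi(\cO_Y)$ as a sum of integers, and Serre duality, composed with $\tau$, matches these integers in pairs. If the sum is odd, some nonzero term is matched with itself. It follows that $\tau$ fixes no root of $G$ and no weight of $\cF$ (Proposition \ref{parity}).

On a symplectic or orthogonal Grassmannian of $k$-planes, other than a quadric, $\tau$ fixes the root $e_1+e_k$. These spaces are thus excluded without looking at the bundle (Section \ref{secclass}). On an ordinary Grassmannian, the self-matched term gives one inequality, which leads to $S^3\cU^*$ and $\Lambda^3\cU^*$ (Section \ref{secord}). In Section \ref{secmore}, which is not needed for Theorem \ref{main}, we recover the theorem of Lee and Park and treat all dimensions divisible by four.

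\medskip
Several ingredients come from earlier work. The idea of testing $\chi(\cO_Y)$ is taken from \cite{Ben}, and its computation by the Koszul complex and Bott's theorem is standard. The invariant $\dex$ and the two reductions that open the proof of Lemma \ref{summands} are K\"uchle's; we prove what we use. Counting weights modulo two under the involution $-\tau$ is a device familiar from the work of Zibrowius and Hemmert on Witt groups of flag varieties (\cite{Zib}, \cite{HZ}). To our knowledge it has not been applied to the present question.

\section{Preliminaries}

We fix our conventions on homogeneous bundles, and then prove the parity statement on which the paper depends.

\subsection{Homogeneous bundles}

Let $X=G/P$, where $G$ is a simply connected semisimple complex group and $P$ contains the Borel subgroup $B$ of the negative roots. Let $L$ be the standard Levi factor of $P$. The \emph{weights} of a homogeneous bundle are those of its fibre at the base point, always counted with multiplicity. They are permuted by the Weyl group of $L$, whose longest element we denote by $\tau$. By the Borel--Weil theorem, an irreducible bundle is globally generated exactly when its highest weight is dominant, and its sections then form the irreducible $G$-module with that highest weight.

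The weights of $T_X$ are the positive roots which are not roots of $L$. Let $\kappa$ be their sum, and let $\rho$ be half the sum of all positive roots. The involution $\tau$ permutes the weights of $T_X$ and makes the other positive roots negative, so
\begin{equation}
\label{kappa}
\tau\kappa=\kappa=\rho+\tau\rho .
\end{equation}

For a weight $\nu$, put
\[
D(\nu)=\prod_{\alpha>0}\frac{(\nu,\alpha)}{(\rho,\alpha)} .
\]
Up to sign, $D$ is invariant under the Weyl group and under $\nu\mapsto-\nu$. The weight $\nu$ is \emph{regular} if $D(\nu)\neq0$. By Bott's theorem (\cite{Bott}) and Weyl's dimension formula, the line bundle of weight $w$ on $G/B$ has Euler characteristic $D(\rho+w)$. In particular $D$ takes integer values on weights. The pull-back to $G/B$ of a homogeneous bundle $\cE$ is filtered by such line bundles, whence
\begin{equation}
\label{weyl}
\chi(X,\cE)=\sum_{w\text{ weight of }\cE}D(\rho+w).
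\end{equation}

\subsection{Zero loci with trivial canonical bundle}

Let $\cF$ be homogeneous and globally generated, and let $Y\neq\emptyset$ be the zero locus of a general section. Then $Y$ is smooth of codimension $r=\rank\cF$, and $K_Y=(K_X\otimes\det\cF)|_Y$.

If $Y$ is hyper-K\"ahler (that is, irreducible holomorphic symplectic) of dimension $2m$, then $K_Y$ is trivial and $\chi(\cO_Y)=m+1$ (\cite{Bea}). If moreover $\Pic(X)=\ZZ$, then
\begin{equation}
\label{det}
\det\cF\cong K_X^{-1},
\end{equation}
because no nonzero power of an ample line bundle is trivial on $Y$. Note that (\ref{det}) forces $\cF\neq0$. The only space of Picard rank greater than one that we have to consider is $OGr(n-1,2n)$, for which (\ref{det}) is checked in Section \ref{ranktwo}.

\begin{proposition}[Parity]
\label{parity}
Suppose that $\det\cF\cong K_X^{-1}$ and that $\chi(\cO_Y)$ is odd. Then:
\begin{itemize}
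\item[(a)] $\tau$ fixes no weight of $\cF$;
\item[(b)] by subtracting from $\rho$ some of the weights of $\cF$, one can obtain a regular weight $\nu$ with $\tau\nu=-\nu$;
\item[(c)] $\tau$ fixes no root of $G$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w^1,\dots,w^r$ be the weights of $\cF$; their sum is $\kappa$. For $S\subset\{1,\dots,r\}$ put $\nu_S=\rho-\sum_{i\in S}w^i$. The Koszul resolution of $\cO_Y$ and (\ref{weyl}) give
\[
\chi(\cO_Y)=\sum_p(-1)^p\chi(X,\Lambda^p\cF^*)=\sum_S(-1)^{|S|}D(\nu_S).
\]
Choose an involution $i\mapsto i'$ of $\{1,\dots,r\}$ such that $w^{i'}=\tau w^i$, with $i'=i$ whenever $\tau w^i=w^i$. Then $S\mapsto S^\dagger=\{i' : i\notin S\}$ is an involution on subsets, and by (\ref{kappa})
\[
\nu_{S^\dagger}=\rho-\tau\Big(\kappa-\sum_{i\in S}w^i\Big)=-\tau\nu_S .
\]
Hence $D(\nu_{S^\dagger})=\pm D(\nu_S)$, and each pair $S\neq S^\dagger$ contributes an even integer to the sum. So there is a subset with $S=S^\dagger$ and $D(\nu_S)\neq0$.

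The equality $S=S^\dagger$ says that $i\in S$ if and only if $i'\notin S$. Thus $i'\neq i$ for all $i$, which is (a). The weight $\nu=\nu_S$ satisfies (b). A root fixed by $\tau$ would be orthogonal to $\nu$, and (c) follows.
\end{proof}

\begin{example}
For $S^3\cU^*$ on $Gr(2,6)$, subtract from $\rho$ the weights $e_1+2e_2$ and $3e_2$. Modulo $(1,\dots,1)$ the result is $\nu=\frac12(5,-5;3,1,-1,-3)$.
\end{example}

\section{Fourfolds in ordinary Grassmannians}
\label{secord}

On $Gr(k,n)$, let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle, and let $\cO(1)=\det\cU^*=\det\cQ$. The duality $Gr(k,n)\cong Gr(n-k,n)$ exchanges $\cU^*$ and $\cQ$.

\begin{theorem}
\label{thmord}
Let $Y$ be a hyper-K\"ahler fourfold cut out in $Gr(k,n)$ by a general section of a homogeneous, completely reducible, globally generated bundle $\cF$. Among all such descriptions of $Y$, choose one with $n$ minimal. Then, up to duality, $\cF$ is $S^3\cU^*$ on $Gr(2,6)$ or $\Lambda^3\cU^*$ on $Gr(6,10)$.
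\end{theorem}

We keep these hypotheses throughout the section. The proof takes three lemmas.

\begin{notation}
We write weights as vectors with $n$ coordinates, modulo $(1,\dots,1)$. The weights of $\cU^*$ are $e_1,\dots,e_k$, and those of $\cQ$ are $-e_{k+1},\dots,-e_n$. We have $\rho_a-\rho_b=b-a$, and a weight is regular when its coordinates are distinct. The element $\tau$ reverses the first $k$ coordinates and the last $n-k$ coordinates.

For a partition $\lambda$, let $S_\lambda$ be the Schur functor. We regard the weights of $S_\lambda\cU^*$ as vectors of $k$ nonnegative integers with sum $|\lambda|$. Define $\dex\cE$ by $\det\cE=\cO(\dex\cE)$. Then (\ref{det}) reads $\dex\cF=n$, and the symmetry of the weights gives
\begin{equation}
\label{dex}
\dex S_\lambda\cU^*=\sum_w w_1=\frac{|\lambda|}{k}\rank S_\lambda\cU^*,
\qquad
\dex S_\lambda\cQ=\frac{|\lambda|}{n-k}\rank S_\lambda\cQ .
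\end{equation}
\end{notation}

We use two standard facts about $GL_m$. First, an irreducible representation has dimension $1$ or at least $m$. Second, the weights of $S_\lambda\CC^m$ are the permutations of the partitions, with at most $m$ parts, that $\lambda$ dominates. Call an integer vector \emph{balanced} if its entries differ by at most one. If $\lambda$ has at most $p\leq m$ parts, then every balanced vector of length $p$ and sum $|\lambda|$, completed by zeros, is therefore a weight of $S_\lambda\CC^m$.

\begin{lemma}
\label{summands}
Every irreducible summand of $\cF$ is either $S_\lambda\cU^*$ with $k$ even, or $S_\lambda\cQ$ with $n-k$ even. In both cases $|\lambda|$ is odd and at least $3$, and the summand has $\dex\geq3$.
\end{lemma}

\begin{proof}
A globally generated irreducible bundle has the form $S_\lambda\cU^*\otimes S_\mu\cQ$. Since $\rank\cF<k(n-k)$, one of the two factors has rank one. It is a nonnegative power of $\cO(1)$, and can be absorbed into the other factor.

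Suppose that $\cF=\cU^*\oplus\cF'$. Then $Y$ is cut out in $Gr(k,n-1)$ by a section of the restriction of $\cF'$, which is completely reducible because $\cQ$ restricts to $\cQ\oplus\cO$. This section is general: the restricted sections form an $SL_{n-1}$-module which generates the bundle, so by Borel--Weil they are all the sections. This contradicts the minimality of $n$. Dually, $\cQ$ is not a summand.

Now consider a summand $S_\lambda\cU^*$; the other case is dual. If $k$ is odd or $|\lambda|$ is even, then in a balanced vector of length $k$ and sum $|\lambda|$ at most one value occurs an odd number of times. Its entries can then be arranged as a palindrome, which is a weight fixed by $\tau$. By Proposition \ref{parity}(a), $k$ is even and $|\lambda|$ is odd. We have excluded $|\lambda|=1$. Finally $k$ does not divide $|\lambda|$, so the rank is at least $k$, and $\dex\geq|\lambda|\geq3$ by (\ref{dex}).
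\end{proof}

Write $\cF=\cF_\cU\oplus\cF_\cQ$ according to the two kinds of summands. If $\cE$ is a sum of bundles $S_\lambda\cU^*$, define its \emph{overlap} by
\[
\ov\cE=\sum_{w\text{ weight of }\cE}\min(w_1,w_2).
\]

\begin{lemma}
\label{ineq}
Up to duality, $\cF_\cU\neq0$ and $\ov\cF_\cU+\dex\cF_\cQ\leq k$.
\end{lemma}

\begin{proof}
Take $\nu$ as in Proposition \ref{parity}(b), normalized to have coordinate sum zero. Let $\nu_a$ be its largest coordinate. Since $\tau\nu=-\nu$, the smallest one is $\nu_b$ with $b=\tau(a)$, and up to duality we may assume $a,b\leq k$. The $n$ coordinates are distinct and differ by integers, so $\nu_a-\nu_b\geq n-1$. The weights of $\cF_\cQ$ do not affect this difference. Summing over the weights of $\cF_\cU$, which are symmetric in the first $k$ coordinates, we get
\[
n-1\leq\nu_a-\nu_b\leq k-1+\sum_w\big(w_b-\min(w_a,w_b)\big)=k-1+\dex\cF_\cU-\ov\cF_\cU .
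\]
Both claims follow, since $n>k$ and $n=\dex\cF_\cU+\dex\cF_\cQ$.
\end{proof}

\begin{lemma}
\label{small}
Let $\cE=S_\lambda\cU^*\neq0$, with $k$ even and $d=|\lambda|\geq3$ odd. If $\ov\cE\leq k$, then either
\begin{itemize}
\item[(i)] $\cE$ is $S^3\cU^*$ or $\cU^*(1)$, and $\ov\cE=k$; or
\item[(ii)] $k\geq4$, $\cE$ is $\Lambda^3\cU^*$ or $\Lambda^{k-1}\cU^*$, and $\ov\cE=k-2$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Suppose $d=3$.} Only the weights $e_1+e_2+e_i$ contribute. The overlaps of $S^3\cU^*$, $\Lambda^3\cU^*$ and $S_{2,1}\cU^*$ are $k$, $k-2$ and $2+2(k-2)$. The last is at most $k$ only for $k=2$, where $S_{2,1}\cU^*=\cU^*(1)$.

\emph{Suppose $5\leq d<k$.} The balanced weights contribute $\binom{k-2}{d-2}$. If $d\leq k-3$, then $k\geq8$ and this is at least $\binom{k-2}{3}>k$. So $d=k-1$, and they contribute $k-2$. If $\lambda\neq(1^{k-1})$, the permutations of $(2,1^{k-3},0,0)$ are also weights, and those beginning with $(2,1)$, $(1,2)$ and $(1,1)$ add at least $3$. Hence $\cE=\Lambda^{k-1}\cU^*$.

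\emph{Suppose $d\geq5$ and $d>k$.} There are at least $k$ balanced weights, each contributing at least $1$. If $d\geq k+2$, the nonincreasing one contributes at least $2$. So $d=k+1$, and no other weight may contribute. If $\lambda\neq(2,1^{k-1})$, then $(2,2,1^{k-3},0)$ is a weight which does. Hence $\cE=\cU^*(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmord}]
By Lemmas \ref{ineq} and \ref{small}, each summand of $\cF_\cU\neq0$ is of type (i) or (ii). Therefore $\dex\cF_\cQ\leq2$, and $\cF_\cQ=0$ by Lemma \ref{summands}. As $\ov\cF\leq k$, either $\cF$ is irreducible, or $k=4$ and $\cF=(\Lambda^3\cU^*)^{\oplus2}$.

For $\Lambda^{k-1}\cU^*$, $\cU^*(1)$ and $(\Lambda^3\cU^*)^{\oplus2}$, the value of $n=\dex\cF$ is respectively $k-1$, $k+1$ and $6$. In each case $\rank\cF\geq k(n-k)$, which is impossible. So $\cF$ is $S^3\cU^*$ or $\Lambda^3\cU^*$. By (\ref{dex}) we have $kn=3\rank\cF$, and thus
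\begin{equation}
\label{dim}
\dim Y=2\rank\cF-k^2=
\begin{cases}
k(k^2+2)/3 & \text{if } \cF=S^3\cU^*,\\
k(k^2-6k+2)/3 & \text{if } \cF=\Lambda^3\cU^*.
\end{cases}
\end{equation}
This equals $4$ only for $k=2$, $n=6$ in the first case, and for $k=6$, $n=10$ in the second.
\end{proof}

\section{Fourfolds in classical Grassmannians}
\label{secclass}

Let $IGr(k,2n)$ and $OGr(k,m)$ be the Grassmannians of $k$-planes isotropic for a nondegenerate skew-symmetric, respectively symmetric, form. When $m=2k$ we take one connected component. The next statement completes the proof of Theorem \ref{main}.

\begin{theorem}
\label{thmclass}
On a symplectic or orthogonal Grassmannian $X$, the zero locus $Y$ of a general section of a homogeneous, completely reducible, globally generated bundle $\cF$ is never a hyper-K\"ahler fourfold.
\end{theorem}

\subsection{Symplectic and orthogonal Grassmannians}
\label{rankone}

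\begin{proof}[Proof of Theorem \ref{thmclass}]
Suppose that it is. Then (\ref{det}) holds (by Lemma \ref{lemdet} below if $X=OGr(n-1,2n)$), so Proposition \ref{parity} applies. In the usual coordinates, the Weyl group of $L$ is the product of the symmetric group on $e_1,\dots,e_k$ and a group acting on the remaining coordinates. Hence $\tau$ reverses $e_1,\dots,e_k$ and fixes $e_1+e_k$. This is a root, contradicting Proposition \ref{parity}(c), unless $X$ is orthogonal and $k=1$.

In that case $X$ is a quadric of dimension $N\geq5$, and $\rank\cF=N-4$. A nontrivial representation of $\mathfrak{so}_N$ has dimension at least $N-2$, so $\cF$ is a sum of line bundles. Their weights are fixed by $\tau$, contradicting Proposition \ref{parity}(a).
\end{proof}

\subsection{The case of $OGr(n-1,2n)$}
\label{ranktwo}

This variety has Picard group $\ZZ^2$. It is not counted as a Grassmannian in \cite{Ben}, but is studied there separately, so we include it. Only (\ref{det}) remains to be checked.

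We use the Fujiki relations (\cite{Fuj}, \cite[1.9--1.11]{Huy}). For a hyper-K\"ahler fourfold $Y$, there are a nondegenerate quadratic form $q$ on $H^2(Y,\mathbb R)$ and constants $A$, $C$ such that
\[
\int_Yx^4=A\,q(x)^2,\qquad\int_Yc_2(Y)\,x^2=C\,q(x)
\]
for all $x$. Here $C\neq0$: for a K\"ahler class, the second integral is a positive multiple of the squared $L^2$-norm of the curvature of the Ricci-flat metric, which is not flat.

\begin{lemma}
\label{lemdet}
If $X=OGr(n-1,2n)$ and $Y$ is a hyper-K\"ahler fourfold, then $\det\cF\cong K_X^{-1}$.
\end{lemma}

\begin{proof}
Otherwise $H^2(X,\QQ)\to H^2(Y,\QQ)$ has a kernel, so its image is spanned by an ample class $h$. In Borel's presentation (\cite{Bor}), $H^*(X,\QQ)$ is a quotient of $\QQ[e_1,\dots,e_n]^{\mathfrak S_{n-1}}$ in which $e_1^2+\dots+e_n^2=0$. Thus $H^4(X,\QQ)$ is spanned by products of divisor classes. Since $c(Y)$ is the restriction of $c(X)/c(\cF)$, we get $c_2(Y)=th^2$ for some $t$.

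Choose $x$ orthogonal to $h$ with $q(x)\neq0$, which is possible as $q(h)\neq0$ and $b_2(Y)\geq3$. Polarizing the first relation gives $\int_Yh^2x^2=\frac13A\,q(h)q(x)$. The second relation, applied to $h$ and to $x$, now yields $C=tA\,q(h)$ and $C=\frac13tA\,q(h)$. Hence $C=0$, a contradiction.
\end{proof}

\section{The cases of exceptional groups and higher dimension}
\label{secmore}

A hyper-K\"ahler manifold has odd $\chi(\cO_Y)$ whenever its dimension is a multiple of four, so the method gives more. In dimension four, the exceptional case of the following theorem is the result of Lee and Park (\cite{LP}).

\begin{theorem}
Let $X=G/P$, with $G$ simple and $P$ maximal, and let $Y$ be the zero locus of a general section of a homogeneous, completely reducible, globally generated bundle $\cF$ on $X$. If $Y$ is hyper-K\"ahler and $\dim Y$ is a positive multiple of four, then $Y$ is a fourfold of type $X_1$ or $X_2$.
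\end{theorem}

\begin{proof}
Let $\nu$ be as in Proposition \ref{parity}(b).

\emph{Types $B$, $C$, $D$.} The proof in Section \ref{rankone} applies, now with $\rank\cF\leq N-4$ on quadrics.

\emph{Exceptional types.} The element $\tau$ sends the Weyl chamber of $\nu$ to its opposite, so it is conjugate to the longest element $w_0$ of the Weyl group of $G$. Since $\tau\kappa=\kappa\neq0$, we have $w_0\neq-1$, and $G$ is of type $E_6$. There the $(-1)$-eigenspace of $w_0$ has dimension $4$. That of $\tau$ has dimension $3$ when $L$ is of type $A_5$, $A_1\times A_4$ or $A_2\times A_1\times A_2$. So $L$ is of type $D_5$, $\dim X=16$ and $\rank\cF\leq12$. Each summand of $\cF$ then comes, up to a twist, from the trivial or the standard representation of $\mathfrak{so}_{10}$. The longest element of type $D_5$ is $\mathrm{diag}(-1,-1,-1,-1,1)$, and it fixes a weight of both. This contradicts Proposition \ref{parity}(a).

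\emph{Type $A$.} Section \ref{secord} remains valid up to and including (\ref{dim}). So we may assume that $\cF$ is $S^3\cU^*$ or $\Lambda^3\cU^*$, with $k=2j$. Put $l=n-k$. The last $l$ coordinates of $\nu$ are $\frac{l-1}2,\frac{l-3}2,\dots,-\frac{l-1}2$. The first $k$ are congruent to these modulo $\ZZ$, so by regularity they form $j$ distinct opposite pairs outside this range. Let $\epsilon$ be the vector of signs of $\nu_1,\dots,\nu_k$, completed by zeros. Then
\[
(\nu,\epsilon)\geq2\sum_{i=1}^j\Big(\frac{l-1}2+i\Big)=jl+j^2,\qquad(\rho,\epsilon)\leq j^2 .
\]
So, as $w$ runs over the weights of $\cF$, the negative values of $(w,\epsilon)$ add up to at most $-jl$. Since $\tau\epsilon=-\epsilon$, it follows that $\sum_w|(w,\epsilon)|\geq2jl=\dim X$.

Let $r_0$ be the dimension of $S^3\CC^j$, respectively $\Lambda^3\CC^j$. We have $|(w,\epsilon)|=3$ for $2r_0$ weights, and $|(w,\epsilon)|=1$ for the others. Hence $\dim Y\leq4r_0$. By (\ref{dim}), this reads
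\[
4j^2+2\leq(j+1)(j+2),\qquad\text{respectively}\qquad4j^2-12j+2\leq(j-1)(j-2).
\]
In the first case $j=1$. In the second $j\leq3$, and $\dim Y>0$ forces $j=3$.
\end{proof}

\end{document}
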